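\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{Near-Linear Bounds and an Approximation Algorithm for the\\ Flip Distance Problem on Random and Perturbed Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two triangulations of $n$ points in the plane can be $\Theta(n^2)$ flips apart, and no polylogarithmic approximation of their flip distance is known. We show that almost all point sets behave much better. For $n$ uniformly random points in a square, the largest flip distance between two triangulations is $\Theta(n\log n)$ with high probability. On such point sets a simple $O(n\log n)$-time algorithm approximates the flip distance of \emph{every} pair of triangulations within a factor $O(\log^2 n)$. Lawson's Delaunay algorithm stops after $O(n\log^2 n)$ flips, for every initial triangulation and every order of flips. We also prove a deterministic bound, which implies that $O(\phi n\log^4 n)$ flips suffice for independent points with arbitrary densities bounded by $\phi$, and that $O(\Delta^3\log^3\Delta)$ flips suffice for point sets of spread $\Delta$.
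\end{abstract}

\section{Introduction}

Let $\cP$ be a set of $n$ points in the plane. A \emph{triangulation} of $\cP$ is a maximal family of non-crossing segments with endpoints in $\cP$. If two adjacent triangles form a convex quadrilateral, a \emph{flip} exchanges its two diagonals. The \emph{flip distance} of two triangulations is the length of a shortest flip sequence between them. Flips are a basic tool in mesh generation \cite{BE}. In particular, Lawson's algorithm \cite{Lawson77} uses them to turn any triangulation into the Delaunay triangulation.

The \emph{triangulations graph} $G_T(\cP)$ has the triangulations of $\cP$ as vertices and the flips as edges. Lawson \cite{Lawson72} proved that its diameter is $O(n^2)$. Hurtado et al.\ \cite{HNU} constructed point sets attaining this bound, and showed that the diameter is $O(nl)$ if $\cP$ has $l$ convex layers. Uniformly random points have $\Theta(n^{2/3})$ layers in expectation \cite{Dalal}. The resulting bound $O(n^{5/3})$ is the best one we know of for random points. For the $\sqrt n\times\sqrt n$ grid, which has many collinear points, the diameter is $\Theta(n^{3/2})$ \cite{CMSS}.

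Computing the flip distance is NP-hard \cite{LP} and APX-hard \cite{Pilz}. It remains NP-hard for simple polygons \cite{AMP} and, as Dorfer \cite{Dorfer} recently proved, for convex polygons. Eppstein \cite{Eppstein} gave a polynomial algorithm for point sets without empty pentagons, but such sets have at most nine points if they are in general position. Hanke et al.\ \cite{HOS} bounded the distance by the number of crossings between the two triangulations. This number can be too large by a factor $\Omega(n)$ \cite{Pilz}.

Kanj et al.\ \cite{KSX} showed that the problem is fixed-parameter tractable in the distance $k$. Feng et al.\ \cite{FLMW} reduced the running time to $O^*(32^k)$, and Aichholzer et al.\ \cite{ADK} to $O^*(16^k)$. These bounds are polynomial only for $k=O(\log n)$.

In this paper we let the points be random and leave the triangulations to an adversary who sees the points. For uniform points we determine the diameter of $G_T(\cP)$ up to a constant factor: it is $\Theta(n\log n)$ (Theorems~\ref{upper} and~\ref{lower}). The algorithm behind the upper bound is an $O(\log^2 n)$-approximation for all values of the distance. We also obtain near-linear bounds for Lawson's algorithm (Theorem~\ref{lawson}) and in the model of smoothed analysis \cite{ST,ERV}, where an adversary chooses a bounded density for each point (Corollary~\ref{smooth}).

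\section{Preliminaries}

Throughout, $\cP$ lies in $U=[0,1]^2$, no three of its points are collinear, and its points have distinct abscissae. The last condition can be arranged by rotating and scaling. Logarithms are binary. We study the following problem.

\begin{quote}
\textsc{Flip Distance}\\
\textbf{Input:} Triangulations $T_{start}$ and $T_{end}$ of $\cP$.\\
\textbf{Task:} Find a shortest flip sequence from $T_{start}$ to $T_{end}$.
\end{quote}

Let $\kappa=|T_{start}\setminus T_{end}|=|T_{end}\setminus T_{start}|$. A flip removes one edge, so the flip distance is at least $\kappa$.

We call $\cP$ \emph{uniform} if its points are independent and uniformly distributed in $U$. An event holds \emph{with high probability} (w.h.p.) if it has probability $1-O(1/n)$. A region is \emph{empty} if its interior contains no point of $\cP$. We use two standard estimates. If the points are independent with densities at most $\phi$, a fixed set of area $s$ contains at least $t$ points with probability at most $(3\phi ns/t)^t$. If $\cP$ is uniform, a fixed open subset of $U$ of area $s$ is empty with probability at most $\exp(-ns)$.

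For a non-vertical segment $e$, let $I(e)$ be its projection to the $x$-axis, and let its \emph{width} $w(e)$ be the length of $I(e)$. We also write $e$ for the affine function whose graph contains the segment. We say that $e$ \emph{spans} a closed interval $S$ if $S\subseteq I(e)$. A \emph{dyadic interval} is an interval $[t\rho,(t+1)\rho]\subseteq[0,1]$, where $t$ is an integer and $\rho$ is a power of two. The \emph{scale} of $e$ is the power of two $\rho$ with $2\rho<w(e)\le4\rho$. A segment of scale $\rho$ spans a dyadic interval of length $\rho$.

An affine function whose maximum absolute value on an interval is $\mu$ varies there by at most $2\mu$. This gives the following observation.

\begin{quote}
$(*)$ Let $D$ be affine with $\max|D|=\mu>0$ on an interval of length $\ell$. Then $|D|\ge\mu/2$ on a subinterval of length $\ell/8$ that is at distance at least $\ell/8$ from both ends.
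\end{quote}

\section{The Algorithm for \textsc{Flip Distance}}

Let $Q$ be a positive definite quadratic form. Lift each $p\in\cP$ to $(p,Q(p))$, and suppose that no four lifted points are coplanar. A flip is a \emph{$Q$-flip} if the lift of the new diagonal passes below the lift of the old one. For $Q=x^2+y^2$ these are the flips of Lawson's algorithm. For other forms they are Lawson's flips in an affine image of $\cP$. We may therefore use the following classical facts.

\begin{lemma}[\cite{Lawson77,LL}, see also \cite{BE}]\label{cdt}
In a sequence of $Q$-flips, a removed edge never reappears. Let $F$ be a set of edges of the initial triangulation. Every maximal sequence of $Q$-flips that removes no edge of $F$ ends in the constrained Delaunay triangulation, which depends only on $\cP$, $Q$ and $F$.
\end{lemma}

The number of flips thus equals the number of distinct \emph{created} edges. The bound $O(n^2)$ counts all pairs of points. Despr\'e et al.\ \cite{DST} analyse flips on surfaces by counting the edges whose length allows them to appear. We restrict the \emph{position} of the created edges: each must run close to an edge of the initial triangulation. Since initial edges do not cross, few possibilities remain at each scale.

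\subsection{Narrowing flips and guides}

Let $Q=x^2+\varepsilon xy+\varepsilon^2y^2$, with $\varepsilon>0$ sufficiently small. We call these $Q$-flips \emph{narrowing flips}. The orientation determinant of four lifted points is a polynomial in $\varepsilon$ of degree at most two. It is not identically zero, since otherwise every quadratic polynomial would agree with an affine function on the four points, whereas quadratic polynomials take arbitrary values on them. Its sign is that of its first nonzero coefficient. Hence Lemma~\ref{cdt} applies, and a flip is tested with $O(1)$ arithmetic operations. Fig.~\ref{alg} gives the algorithm.

\begin{figure}[htb]
\centering
\fbox{\begin{minipage}{0.85\textwidth}\small
\textbf{NARROW}$(T_{start},T_{end})$\\[1mm]
1. Let $F=T_{start}\cap T_{end}$.\\
2. Starting from $T_{start}$, apply narrowing flips to edges outside $F$ as long as possible.\\
3. Do the same starting from $T_{end}$.\\
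4. \textbf{Return} the first sequence followed by the reverse of the second.
\end{minipage}}
\caption{The algorithm. By Lemma~\ref{cdt}, steps 2 and 3 reach the same triangulation.}\label{alg}
\end{figure}

\begin{definition}
Two segments with endpoints in $\cP$ are \emph{equivalent over} an interval $S$ if both span $S$, and every point of $\cP$ with abscissa in the interior of $S$ is above both or below both.
\end{definition}

This relation is transitive, and it is inherited by subintervals. The region over $S$ between two equivalent segments is empty and lies in $U$.

\begin{lemma}\label{side}
Let $abd$ be an empty triangle with vertices in $\cP$. If $bd$ spans $S$ and $x_a\notin S$, then $ab$ or $ad$ is equivalent to $bd$ over $S$.
\end{lemma}
\begin{proof}
By symmetry, let $a$ be to the left of $S$ and let $d$ be the right endpoint of $bd$. Then $ad$ spans $S$, and the region over $S$ between $ad$ and $bd$ lies in the triangle.
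\end{proof}

\begin{lemma}\label{guide}
Let $e$ be created by a sequence of narrowing flips starting from $T$. Then some edge $g(e)$ of $T$ is equivalent to $e$ over $I(e)$.
\end{lemma}
\begin{proof}
Suppose that $e=bd$ replaces $ac$. At a point $z$ of a segment $pq$, the lifted segment is $\sqrt{Q(z-p)Q(z-q)}$ above the graph of $Q$. As $\varepsilon\to0$, this tends to $|x_z-x_p|\,|x_z-x_q|$. If both $x_a$ and $x_c$ were in $I(e)$, the lift of $ac$ would therefore be the lower one. So one of them is outside $I(e)$. By Lemma~\ref{side}, a side of the quadrilateral is equivalent to $e$ over $I(e)$. This side belongs to $T$ or was created earlier, and the claim follows by induction.
\end{proof}

We fix such an edge $g(e)$ and call it the \emph{guide} of $e$. The \emph{offset} of $e$ is
\[
\eta(e)=\max_{x\in I(e)}|e(x)-g(e)(x)|.
\]
By $(*)$, the region between $e$ and its guide contains an empty parallelogram with one side on $e$, width $w(e)/8$, and vertical sides of length $\eta(e)/2$. It is at horizontal distance at least $w(e)/8$ from both endpoints of $e$. We call it the \emph{hole} of $e$.

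\subsection{Two ways to count created edges}

Fix the initial triangulation $T$.

\begin{definition}
Let $S$ be a dyadic interval of length $\rho$, let $0<h\le2$, and let $i,j\in[0,1/h]$ be integers. Let $L$ be the affine function with values $ih$ and $jh$ at the left and right ends of $S$. The \emph{$(\rho,h)$-box} $(S,i,j)$, with \emph{axis} $L$, consists of the points within horizontal distance $15\rho$ of $S$ and vertical distance $50h$ of $L$.

The box is \emph{active} if some $g\in T$ spans $S$ and satisfies $0\le g-L<h$ on $S$. A segment $e$ \emph{belongs} to the box if it spans $S$, has width at most $16\rho$, and satisfies $|e-g|\le h$ on $S$ for such a $g$.
\end{definition}

A box has area $O(\rho h)$. It contains every segment $e$ belonging to it, because $e-L$ takes values in $[-h,2h]$ on $S$, so that $|e-L|\le47h$ on $I(e)$. By Lemma~\ref{guide}, an edge of scale $\rho$ and offset at most $h$ belongs to an active $(\rho,h)$-box, with $g$ equal to its guide. We always assign such an edge to a box in this way.

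A set of $(\rho,h)$-boxes is a \emph{chain family} if, for each $S$, its pairs $(i,j)$ form a chain in the componentwise order.

\begin{lemma}\label{boxes}
The active $(\rho,h)$-boxes form a chain family of size at most $(2/h+1)/\rho=O(1/(\rho h))$. If $\rho h\ge1/n$ and $1\le N\le3n$, there are at most $(18n/N)^{2N}$ chain families of $N$ such boxes.
\end{lemma}
\begin{proof}
The edges of $T$ spanning $S$ do not cross, so they are ordered from bottom to top. This gives the chain, along which $i+j$ strictly increases. A chain family is determined by the two multisets of its pairs $(S,i)$ and $(S,j)$. Each is drawn from a ground set of size at most $3/(\rho h)\le3n$, so it has at most $\binom{6n}{N}\le(18n/N)^N$ possible values.
\end{proof}

The second count uses the sampling method of Clarkson and Shor \cite{CS}.

\begin{lemma}\label{sample}
Let $E$ be a set of edges created by a sequence of narrowing flips, all of scale $\rho$ and offset at most $h$. Let $V$ be the set of their endpoints. If every convex set of area at most $16\rho h$ contains at most $J$ points, where $J\ge2$, then $|E|\le12J|V|$.
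\end{lemma}
\begin{proof}
Let $Z(e)=\{(x,y):x\in I(e),\ |y-e(x)|\le2h\}$. This set contains at most $J$ points of $\cP$.

If $e,e'\in E$ cross, then $Z(e)$ contains an endpoint of $e'$, or $Z(e')$ contains an endpoint of $e$. Otherwise $e-e'$ would exceed $2h$ in absolute value, with opposite signs, at the two ends of $I(e)\cap I(e')$. Then the guides would cross.

Select each point of $V$ independently with probability $1/J$. Keep $e$ if its endpoints are selected and no other point of $Z(e)$ is. Each edge is kept with probability at least $J^{-2}(1-1/J)^J\ge1/(4J^2)$. The kept edges form a plane graph on the selected points, so their expected number is at most $3|V|/J$.
\end{proof}

\subsection{The length of the sequence on random points}

The following is our main theorem.

\begin{theorem}\label{upper}
Let $\cP$ be uniform. W.h.p.\ the following holds for all pairs $T_{start},T_{end}$ simultaneously. \textbf{NARROW} returns a sequence of
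\[
O(\min\{n\log n,\ \kappa\log^2n\})
\]
flips, using $O(n\log n)$ arithmetic operations. In particular, it is an $O(\log^2n)$-approximation for \textsc{Flip Distance}.
\end{theorem}

We prove it after three lemmas. Every event used below concerns $\cP$ alone, so the conclusions hold for all triangulations and all orders of flips.

\begin{lemma}\label{regular}
Let the points be independent with densities at most $\phi$, and let $C$ be a constant. W.h.p.:
\begin{enumerate}
\item[(1)] Every convex set of area at most $C\log n/(\phi n)$ contains $O(\log n)$ points.
\item[(2)] Every convex set of area at most $\sqrt{\log n}/(\phi n)$ contains $O(\log n/\log\log n)$ points.
\end{enumerate}
If $\cP$ is uniform, then for some $A=\Theta(\log n/n)$, w.h.p.\ also:
\begin{enumerate}
\item[(3)] Every empty triangle in $U$ has area at most $A$, and all abscissae differ by at least $n^{-3}$.
\end{enumerate}
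\end{lemma}
\begin{proof}
Suppose that a convex set of area at most $s$ contains $t$ points, of which $p$ and $q$ are leftmost and rightmost. The other $t-2$ lie over $I(pq)$, within vertical distance $2s/w(pq)$ of $pq$. This is a region of area $4s$ determined by $p$ and $q$. The probability of this event is at most $n^2(12\phi ns/(t-2))^{t-2}$, which gives (1) and (2). The first part of (3) is the $\varepsilon$-net theorem \cite{HW} for triangles. The second part is a union bound over pairs.
\end{proof}

By (3), only $m=\lceil3\log n\rceil+2$ scales can occur. Half of the hole of a created edge $e$ is an empty triangle, so
\begin{equation}\label{area}
w(e)\eta(e)\le32A.
\end{equation}
Together with Lemma~\ref{sample}, this already gives $O(n\log^2n)$ flips. To remove the extra logarithm, call a created edge \emph{minor} if $w(g(e))\ge3w(e)$, and \emph{major} otherwise.

\begin{lemma}\label{minor}
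If $\cP$ is uniform, then w.h.p.\ every sequence of narrowing flips creates $O(n\log n)$ minor edges.
\end{lemma}
\begin{proof}
A minor edge $e$ has an endpoint $q$ such that $g(e)$ spans $[x_q-w(e),x_q+w(e)]$. Assign $e$ to $q$. On this interval $|e-g(e)|\le3\eta(e)$. We show that $O(\log n)$ edges are assigned to each point.

Let $e_0$ be the widest edge assigned to $q$, and let $e$ be another one. The function $e-e_0$ vanishes at $x_q$, so its values at $x_q\pm w(e)$ are opposite. Both guides span the interval between these two abscissae, and they do not cross. Hence
\[
|e-e_0|\le3\eta(e)+3\eta(e_0)\qquad\text{on }I(e).
\]
The edges with $\eta(e)\le\eta(e_0)$ therefore lie in one parallelogram of area $24w(e_0)\eta(e_0)=O(A)$. They all end at $q$, so there are $O(\log n)$ of them.

The remaining edges satisfy $|e-e_0|\le6\eta(e)$ on $I(e)$. For each of the $m$ scales $\rho$, let $t_\rho$ be the least positive integer such that all remaining edges of scale $\rho$ have offset at most $t_\rho/(n\rho)$. These edges and their holes lie in
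\[
R_\rho=\{(x,y):|x-x_q|\le4\rho,\ |y-e_0(x)|\le7t_\rho/(n\rho)\},
\]
which has area $112t_\rho/n$. Put $W=\sum_\rho t_\rho$. We claim that $W=O(m)$.

If $t_\rho\ge2$, one of these edges has offset greater than $t_\rho/(2n\rho)$. Map $R_\rho$ affinely to a unit square, keeping vertical lines vertical. The hole of this edge then has width at least $1/32$, height at least $1/56$, and slope at most $2$ in absolute value. Cut $R_\rho$ into a $K\times K$ grid of congruent cells. If the absolute constant $K$ is large enough, the hole contains a cell. This cell is empty, lies in $U$, and lies in the range $\rho/4\le|x-x_q|\le4\rho$. A point is in at most five of these ranges. So the union of the chosen cells has area $\Omega((W-m)/n)$.

There are at most $n^2$ choices for the ordered endpoints of $e_0$. Condition on their positions. For a given $W$ there are at most $(3W/m)^m$ vectors $(t_\rho)$, and at most $(K^2+1)^m$ choices of cells. The probability that such an empty union exists with $W\ge Cm$ is therefore at most
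\[
n^2(K^2+1)^m\sum_{W\ge Cm}(3W/m)^m\exp(-c(W-m)),
\]
where $c>0$ is an absolute constant. This is at most $1/n$ for a large constant $C$, which proves the claim.

Only $n^{O(1)}$ vectors $(t_\rho)$ have $W<Cm$. For each of them, $\bigcup_\rho R_\rho$ has area $O(\log n/n)$. By a second union bound, w.h.p.\ all these sets contain $O(\log n)$ points, for all choices of $q$ and $e_0$. This bounds the number of remaining edges at $q$.
\end{proof}

\begin{lemma}\label{major}
If $\cP$ is uniform, then w.h.p.\ every sequence of narrowing flips creates $O(n\log n)$ major edges.
\end{lemma}
\begin{proof}
By Lemma~\ref{regular}(1), each point is incident to $O(\log n)$ segments of scale less than $\log n/n$. So assume $\rho\ge\log n/n$. Let $\lambda=C\log\log n$ for a large constant $C$, and let $h_\rho=\lambda/(n\rho)$. For large $n$ we have $h_\rho\le1$.

\smallskip\noindent\emph{Edges with offset greater than $h_\rho$.}
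Choose $h=2^sh_\rho$ with $h/2<\eta(e)\le h$. Then $e$ belongs to an active $(\rho,h)$-box, over some interval $S$. Since $I(e)$ lies within $3\rho$ of $S$, the maximum of $|e-g(e)|$ on $S$ is at least $\eta(e)/7>h/14$. By $(*)$, there is an empty parallelogram in $U$ with one side on $g(e)$, width $\rho/8$ and height $h/28$. It lies over the middle three quarters of $S$, within $2h$ of the axis. Its slope differs from that of the axis by at most $h/\rho$. Hence it contains a cell of a $K\times K$ subdivision of the box, for an absolute constant $K$.

If two boxes over $S$ are $r$ places apart in a chain, their axes differ by at least $rh/8$ on the middle three quarters of $S$. Their empty cells are thus disjoint when $r>32$. It follows that $N$ such boxes give empty cells whose union has area $\Omega(N\rho h)=\Omega(N\lambda/n)$.

Take $N=\lceil n/\log^4n\rceil$. By Lemma~\ref{boxes}, a chain family of $N$ boxes with such empty cells exists with probability at most
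\[
(18Kn/N)^{2N}\exp(-cN\lambda)\le\exp(-N),
\]
where $c>0$ is absolute and $C$ is large. There are $O(\log^2n)$ pairs $(\rho,h)$, and w.h.p.\ each of them uses fewer than $N$ boxes. By \eqref{area}, every box used has area $O(A)$, so it contains $O(\log^2n)$ pairs of points. This case contributes $O(n)$ edges.

\smallskip\noindent\emph{Edges with offset at most $h_\rho$.}
At scale $\rho$, these edges are assigned to a chain family of $M_\rho\le3n$ boxes with parameters $(\rho,h_\rho)$. The guide of a major edge of scale $\rho$ has width between $2\rho$ and $12\rho$. Each edge of $T$ therefore accounts for at most three scales, and for at most twelve boxes at each. Thus $\sum_\rho M_\rho=O(n)$.

A union of $M$ such boxes has area $O(M\lambda/n)$. For a large constant $C'$, it contains at least $t=C'M(\lambda+\log(18n/M))$ points with probability at most $2^{-t}$. We have $M\log(18n/M)\ge\log n$ for $1\le M\le3n$. So, by Lemma~\ref{boxes}, w.h.p.\ this happens for no $\rho$, no $M$ and no chain family.

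Let $V_\rho$ be the set of endpoints of our edges of scale $\rho$. Treating $M_\rho\ge n/\log^2n$ and $M_\rho<n/\log^2n$ separately, we obtain
\[
|V_\rho|=O(M_\rho\log\log n+n/\log n),\qquad\text{and hence}\qquad\sum_\rho|V_\rho|=O(n\log\log n).
\]
For large $n$ we have $16\rho h_\rho\le\sqrt{\log n}/n$. By Lemma~\ref{regular}(2), Lemma~\ref{sample} applies with $J=O(\log n/\log\log n)$. Summing over the scales gives $O(n\log n)$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Lemmas~\ref{minor} and~\ref{major} give the bound $O(n\log n)$ for each of steps 2 and 3.

For the other bound, let $V$ consist of the vertices of the triangles of $T_{start}$ that have an edge outside $F$. Then $|V|\le4\kappa$. The other triangles are never changed, so every edge created in step 2 has its endpoints in $V$. By \eqref{area}, the edges of scale $\rho$ have offset at most $16A/\rho$. Lemma~\ref{sample}, with $J=O(\log n)$, bounds their number by $O(\kappa\log n)$. There are $O(\log n)$ scales, and step 3 is symmetric.

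Finally, keep the edges that remain to be tested on a stack. A flip adds at most four edges to it, so the running time is linear in $n$ plus the number of flips.
\end{proof}

\subsection{A matching lower bound}

Let $T_x$ be any triangulation containing the path that visits $\cP$ in order of abscissae. Define $T_y$ in the same way using ordinates.

\begin{theorem}\label{lower}
Let $\cP$ be uniform. W.h.p.\ $T_y$ is at flip distance $\Omega(n\log n)$ from $T_x$, and also from the Delaunay triangulation. Consequently, $G_T(\cP)$ has diameter $\Theta(n\log n)$.
\end{theorem}
\begin{proof}
Let $\rho$ range over the powers of two in $[n^{-1/4},1/4]$. Consider the rectangles
\[
S\times\Big[\frac{t-1}{n\rho},\frac{t}{n\rho}\Big],\qquad1\le t\le\lfloor n\rho\rfloor,
\]
where $S\subseteq[1/4,3/4]$ is dyadic of length $\rho$. There are $\Omega(n\log n)$ of them, each of area $1/n$.

Use local coordinates in which a rectangle is $[0,1]\times[-200,200]$. Call it \emph{good} if it contains exactly three points,
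\[
u_1\in(0.1,0.2)\times(1,2),\quad v\in(0.45,0.55)\times(-2,-1),\quad u_2\in(0.8,0.9)\times(1,2),
\]
and if the band $|y|<1$ contains a point to its left and a point to its right. The five regions that must be occupied are disjoint and have area $\Omega(1/n)$ each. So a rectangle is good with probability bounded below by a positive constant. Moving one point changes the number of good rectangles by $O(\sum_\rho1/\rho)=O(n^{1/4})$. By the bounded differences inequality \cite{McD}, w.h.p.\ there are $\Omega(n\log n)$ good rectangles.

An edge \emph{threads} a good rectangle if it spans $S$, passes below $u_1$ and $u_2$, and passes above $v$. In local coordinates such an edge $e$ has slope between $-16$ and $16$, and $|e(x_v)|<2$. Hence $|e|<11$ on $S$.

The triangulation $T_y$ has a threading edge, because two points of the band that are consecutive in ordinate lie on opposite sides of the rectangle. The triangulation $T_x$ has none, because its monotone path from $u_1$ to $v$ would cross such an edge. The Delaunay triangulation has none either. Indeed, the rectangle has true width at least $n^{-1/4}$ and true height at most $n^{-3/4}$, so $u_1$ and $v$ see a threading edge at obtuse angles from opposite sides.

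Take any flip sequence from $T_y$ to one of these two triangulations. Some flip removes a threading edge $bd$ and leaves no threading edge. Let it create $ac$, with $a$ above the line of $bd$ and $c$ below it. By Lemma~\ref{side}, $x_a$ and $x_c$ lie in $S$, since otherwise a side of the quadrilateral would still thread the rectangle.

If $a\notin\{u_1,u_2\}$, then $a$ is above the rectangle, and so more than $189$ above $bd$. Over $[0.1,0.9]$ the triangle $abd$ then has vertical thickness more than $18$. It contains $u_1$, which is less than $13$ above $bd$. This is impossible, so $a\in\{u_1,u_2\}$. In the same way $c=v$.

Thus the sequence creates $u_1v$ or $u_2v$. The width of this edge is strictly between $\rho/4$ and $\rho/2$, so the edge determines $\rho$ and then the rectangle. Different good rectangles therefore require different flips. The upper bound on the diameter is Theorem~\ref{upper}.
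\end{proof}

\subsection{Lawson's algorithm}

The proof of Lemma~\ref{guide} does not apply to $Q=x^2+y^2$. On random points, however, the middle half of every long created edge still has a guide.

\begin{theorem}\label{lawson}
Let $\cP$ be uniform. W.h.p.\ Lawson's algorithm makes $O(n\log^2n)$ flips, for every initial triangulation $T$ and every order of flips.
\end{theorem}
\begin{proof}
Let $\ell_0=C\log n/\sqrt n$ for a large constant $C$. A disc of radius $\ell_0$ splits into $O(\log n)$ convex pieces of area $O(\log n/n)$. By Lemma~\ref{regular}(1), only $O(n\log^2n)$ segments are shorter than $\ell_0$.

Let $e$ be a created edge of length $\ell\ge\ell_0$, and put $h=64A/\ell$. For the moment use orthonormal coordinates in which $e=[0,\ell]\times\{0\}$. The rectangle $Z=[0,\ell]\times[-2h,2h]$ has area $256A$, so it contains $O(\log n)$ points. Also $\ell/h=\Omega(C^2\log n)$. For large $C$ we can therefore choose $x_1\in[0,\ell/4]$ and $x_2\in[3\ell/4,\ell]$ so that no point of $\cP\cap Z$ has abscissa within $10h$ of $x_1$ or $x_2$.

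Let $f=bd$ be an earliest edge of the run that is equivalent to $e$ over $[x_1,x_2]$. By $(*)$ and Lemma~\ref{regular}(3), $|f|\le h$ on this interval. Its slope is thus at most $4h/\ell\le1/2$ in absolute value.

Suppose that $f\notin T$, and that $f$ replaced $ac$. By Lemma~\ref{side} and the choice of $f$, both $x_a$ and $x_c$ lie in $[x_1,x_2]$. The triangles $abd$ and $cbd$ are empty, so $a$ and $c$ are within vertical distance $4A/\ell\le h$ of $f$. They lie in $Z$, and hence at horizontal distance at least $10h$ from $b$ and $d$. The four sides of the quadrilateral then have slopes of absolute value less than $1$, so its angles at $a$ and $c$ are obtuse. But when Lawson's algorithm creates $bd$, these two angles sum to less than $\pi$. Therefore $f\in T$.

Return to the original coordinates. By exchanging the axes, it suffices to count the edges $e$ with slope in $[-1,1]$. Since $h=o(\ell)$, the edge $f$ spans the middle three eighths of $I(e)$, and $|e-f|\le2h$ there. Choose a power of two $\rho$ with $8\rho<w(e)\le16\rho$. That part of $I(e)$ contains a dyadic interval of length $\rho$, and $2h\le16A/\rho\le2$. So $e$ belongs to an active $(\rho,16A/\rho)$-box.

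By Lemma~\ref{boxes}, there are $O(n/\log n)$ such boxes for each of the $O(\log n)$ values of $\rho$. Each has area $O(A)$ and contains $O(\log^2n)$ pairs of points.
\end{proof}

\subsection{Perturbed and dense point sets}

A perturbed point set may have large empty regions, so \eqref{area} can fail. The next theorem is deterministic and needs only an upper bound on the density of the points.

\begin{theorem}\label{general}
Let $0<\alpha\le1/2$, and suppose that every convex set of area at most $\alpha$ contains at most $B$ points of $\cP$. Then every sequence of narrowing flips has length $O(B^2\alpha^{-1}\log^3(1/\alpha))$. The same bound holds for the diameter of $G_T(\cP)$.
\end{theorem}

The idea is that, in a large box, only points bordering an empty region can be endpoints. Fix a small absolute constant $c>0$. A \emph{wedge of size $r$} is an empty circular sector of radius $cr$ and angle $c$.

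\begin{lemma}\label{wedge}
Let $0<\delta\le r$, and let $X\subseteq\cP$ have diameter $O(r)$. If every point of $X$ is within $O(\delta)$ of the apex of a wedge of size $r$, then $X$ meets $O(r/\delta)$ squares of a grid of side $\delta$.
\end{lemma}
\begin{proof}
Split $X$ into $O(1)$ classes of diameter at most $cr/4$, such that the bisectors of the wedges in one class are within angle $c/8$ of a common direction. Cover a class by $O(r/\delta)$ strips of width $\delta$ parallel to that direction. If two of its points in one strip were more than $C\delta$ apart, for a large constant $C$, one would be interior to the wedge of the other. So the points of the class in one strip meet $O(1)$ squares.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We have $n=O(B/\alpha)$. Each point is incident to $O(B)$ segments of scale less than $\alpha$, so there are $O(B^2/\alpha)$ such segments.

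For a created edge $e$ of scale $\rho\ge\alpha$, let $s\ge0$ be the least integer such that $h=2^s\alpha/\rho$ is at least $\eta(e)$. Then $h\le2$, and each of $\rho$ and $s$ takes $O(\log(1/\alpha))$ values. By Lemma~\ref{boxes}, there are $O(2^{-s}/\alpha)$ active $(\rho,h)$-boxes. It suffices to show that each receives $O(B^2(s+1)2^s)$ edges. For $s=0$ this holds because the box has area $O(\alpha)$.

Let $s\ge1$. Shear the axis of the box to a horizontal line, and divide horizontal distances by $\rho$ and vertical distances by $h$. The box now has bounded size. Each of its edges $e$ has width in $(2,4]$ and offset in $(1/2,1]$, and both $e$ and $g(e)$ have bounded slope. Put $\delta=2^{-\lceil s/2\rceil}$. A square of side $\delta$ has original area at most $\alpha$, so it contains at most $B$ points.

For an endpoint $u$ of $e$, let $r(u)$ be its vertical distance from $g(e)$. The slope of $e-g(e)$ is at most $1$ in absolute value. So the empty region between the two segments contains a parallelogram with corner $u$, width $r(u)/2$ and height $r(u)/2$. For $c$ small enough, this gives:
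\begin{quote}
(i) $u$ is the apex of a wedge of size $2r(u)$.
\end{quote}
Call an endpoint with the larger value of $r$ the \emph{wide end} of $e$, and the other its \emph{narrow end}. The wide end has $r>1/2$.

Let $u$ be the narrow end. Let $z$ be the crossing of $e$ and $g(e)$ if they cross, and let $z=u$ otherwise. Then $z$ is within horizontal distance $8r(u)$ of $u$, and at horizontal distance at least $1$ from the wide end. The triangle spanned by $z$ and the vertical segment from the wide end to $g(e)$ is empty. Hence:
\begin{quote}
(ii) the narrow end $u$ is within $O(r(u))$ of the apex of a wedge of size $1$.
\end{quote}

By (i) and Lemma~\ref{wedge}, the wide ends in the box meet $O(1/\delta)$ squares of side $\delta$. By (ii), so do the narrow ends with $r(u)\le\delta$. Now fix a power of two $r_0\in[2\delta,1]$, and consider the narrow ends with $r_0/2<r(u)\le r_0$. By (ii), they meet $O(1/r_0)$ squares of side $r_0$. By (i), those in one such square meet $O(r_0/\delta)$ squares of side $\delta$.

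There are $O(s)$ values of $r_0$. So the box has $O(B/\delta)$ wide ends and $O(Bs/\delta)$ narrow ends, and it receives $O(B^2s2^s)$ edges. The bound on the diameter follows by running \textbf{NARROW}.
\end{proof}

The \emph{spread} of $\cP$ is the ratio of the largest to the smallest distance between its points.

\begin{corollary}\label{smooth}
(1) If the points are independent, each with its own density on $U$ bounded by $\phi$, then w.h.p.\ $G_T(\cP)$ has diameter $O(\phi n\log^4n)$.

(2) If $\cP$ has spread at most $\Delta$, where $\Delta\ge2$, then $G_T(\cP)$ has diameter $O(\Delta^3\log^3\Delta)$. For $\Delta=O(\sqrt n)$ this is $O(n^{3/2}\log^3n)$.
\end{corollary}
\begin{proof}
(1) If $\phi>n$, the quadratic bound suffices. Otherwise take $\alpha=\log n/(\phi n)$, for which $B=O(\log n)$ by Lemma~\ref{regular}(1).

(2) Scale $\cP$ to diameter $1$ and take $\alpha=1/\Delta$. A convex subset of $U$ of area at most $\alpha$ has perimeter at most $4$. Its neighbourhood of radius $1/(2\Delta)$ therefore has area $O(1/\Delta)$. The discs of that radius around the points have disjoint interiors, so $B=O(\Delta)$.
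\end{proof}

For example, start with an arbitrary point set in $U$ and move each point uniformly within a square of side $\sigma\le1$. After rescaling, part (1) gives diameter $O(\sigma^{-2}n\log^4n)$.

\section{Conclusion}

We proved that the triangulations graph of $n$ uniform points has diameter $\Theta(n\log n)$, and that \textsc{Flip Distance} on these points has an $O(\log^2n)$-approximation. The quadratic worst case also disappears under moderate random perturbation.

Several questions remain. We do not know whether a constant approximation ratio is possible on uniform points. The longest run of Lawson's algorithm on them lies between $\Omega(n\log n)$ and $O(n\log^2n)$, and our smoothed bound is proved only for narrowing flips. Finally, our results do not settle approximation on arbitrary point sets, or the question of a polynomial kernel raised in \cite{KSX,FLMW}.

\begin{thebibliography}{99}\small
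\bibitem{ADK} O. Aichholzer, J. Dorfer, K. Kobbe. Simpler and faster fixed-parameter tractability for the triangulation flip distance. arXiv:2612.31649, 2026.
\bibitem{AMP} O. Aichholzer, W. Mulzer, A. Pilz. Flip distance between triangulations of a simple polygon is NP-complete. \emph{Discrete Comput. Geom.} 54, 2015.
\bibitem{BE} M. Bern, D. Eppstein. Mesh generation and optimal triangulation. In \emph{Computing in Euclidean Geometry}, World Scientific, 1992.
\bibitem{CMSS} P. Caputo, F. Martinelli, A. Sinclair, A. Stauffer. Random lattice triangulations: structure and algorithms. \emph{Ann. Appl. Probab.} 25, 2015.
\bibitem{CS} K. L. Clarkson, P. W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4, 1989.
\bibitem{Dalal} K. Dalal. Counting the onion. \emph{Random Structures Algorithms} 24, 2004.
\bibitem{DST} V. Despr\'e, J.-M. Schlenker, M. Teillaud. Flipping geometric triangulations on hyperbolic surfaces. arXiv:1912.04640, 2019.
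\bibitem{Dorfer} J. Dorfer. Flip distance between triangulations of convex polygons is NP-complete. arXiv:2602.22874, 2026.
\bibitem{ERV} M. Englert, H. R\"oglin, B. V\"ocking. Worst case and probabilistic analysis of the 2-Opt algorithm for the TSP. \emph{Algorithmica} 68, 2014.
\bibitem{Eppstein} D. Eppstein. Happy endings for flip graphs. \emph{J. Comput. Geom.} 1, 2010.
\bibitem{FLMW} Q. Feng, S. Li, X. Meng, J. Wang. An improved FPT algorithm for the flip distance problem. \emph{Inform. and Comput.} 281, 2021.
\bibitem{HOS} S. Hanke, T. Ottmann, S. Schuierer. The edge-flipping distance of triangulations. \emph{J. Universal Comput. Sci.} 2, 1996.
\bibitem{HW} D. Haussler, E. Welzl. $\varepsilon$-nets and simplex range queries. \emph{Discrete Comput. Geom.} 2, 1987.
\bibitem{HNU} F. Hurtado, M. Noy, J. Urrutia. Flipping edges in triangulations. \emph{Discrete Comput. Geom.} 22, 1999.
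\bibitem{KSX} I. Kanj, E. Sedgwick, G. Xia. Computing the flip distance between triangulations. \emph{Discrete Comput. Geom.} 58, 2017.
\bibitem{Lawson72} C. L. Lawson. Transforming triangulations. \emph{Discrete Math.} 3, 1972.
\bibitem{Lawson77} C. L. Lawson. Software for $C^1$ surface interpolation. In \emph{Mathematical Software III}, Academic Press, 1977.
\bibitem{LL} D. T. Lee, A. K. Lin. Generalized Delaunay triangulation for planar graphs. \emph{Discrete Comput. Geom.} 1, 1986.
\bibitem{LP} A. Lubiw, V. Pathak. Flip distance between two triangulations of a point set is NP-complete. \emph{Comput. Geom.} 49, 2015.
\bibitem{McD} C. McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, 1989.
\bibitem{Pilz} A. Pilz. Flip distance between triangulations of a planar point set is APX-hard. \emph{Comput. Geom.} 47, 2014.
\bibitem{ST} D. A. Spielman, S.-H. Teng. Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time. \emph{J. ACM} 51, 2004.
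\end{thebibliography}

\end{document}
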